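# The Price of Redundancy: The Sharp Limit of Lasso Model Selection over All Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a well-chosen design matrix rescue the Lasso from early false selections? For independent Gaussian designs, exact model selection is known to break down at sparsity $n/(2\log p)$. This paper identifies the corresponding limit over *all* designs. Suppose $n/p\to\delta<1$, and let the support and the signs of the coefficients be random. We prove that no sequence of designs makes the Lasso sign consistent beyond sparsity
$$k^\star=\frac{n}{2(1-\delta)\log n}.$$
Nothing is assumed about the column norms, coherence or conditioning of the design, nor about the effect sizes or the noise level, and the penalty parameter may be chosen by an oracle. Whenever $\log p\sim\log n$, a design with random orthogonal rows attains $k^\star$, so the constant is exact. The proof turns linear dependencies among the columns into violations of the irrepresentable condition, at an entropy cost that does not depend on how ill-conditioned the design is.

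## 1 Introduction

Let a response $y\in\mathbb R^n$ follow the linear model
$$y=X\beta+z,$$
where $X$ is an $n\times p$ design with $p>n$, the vector $\beta$ is sparse, and $z$ is noise. The Lasso (Tibshirani, 1996) selects the variables on which
$$\widehat\beta(\lambda)\in\operatorname*{argmin}_{b\in\mathbb R^p}\ \tfrac12\|y-Xb\|^2+\lambda\|b\|_1$$
is nonzero. When $X$ has independent Gaussian entries, its limitations are understood precisely. It recovers the signs of $k$ nonzero coefficients only up to $k\approx n/(2\log p)$ (Wainwright, 2009; see also Dossal et al., 2012). At higher sparsity, true and false variables are interleaved along its path, however strong the effects are (Su, Bogdan and Candès, 2017; Su, 2018). Wang, Yang and Su (2020) showed that heterogeneous effect sizes delay the first false selection, but never beyond rank $(1+o(1))n/(2\log p)$. Their simulations suggest that the underlying "shrinkage noise" operates far beyond Gaussian designs.

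These results leave open whether the obstacle belongs to the Lasso or to the design. Candès and Plan (2009) proved that incoherent, nearly tight frames reach sparsity of order $n/\log p$ for random supports and signs. Jia and Rohe (2012) showed that preconditioning can help considerably, and Stallrich et al. (2023) developed a framework for choosing designs that maximize the probability of sign recovery. We know of no published converse that applies to every design. Information theory does not supply one, because without noise $2k$ generic observations determine any $k$-sparse vector.

We prove such a converse, with the sharp constant. To see where $k^\star$ comes from, take unit-norm columns. The Lasso must keep the correlation of each null variable with the rescaled residual inside $[-1,1]$. To first order, this correlation is a randomly signed sum of $k$ entries of $X^\top X$. By the bound of Welch (1974), its variance is on average at least $k(1/n-1/p)$. If these sums were independent and Gaussian, their maximum would reach one at $k\approx k^\star$.

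For a general design, every step of this heuristic can fail. The first-order approximation is useless when columns are nearly dependent, the sums may be far from Gaussian, and the constraints may hold with arbitrarily small margins. Our argument rests on a cancellation. Let $R$ be the squared distance of a null column from the span of the true columns. A cheap bias of the signs brings the correlation of that column to $1-\gamma R$ for an explicit $\gamma$. A further bias, along a vector in the kernel of $X$, raises it by an amount that is *also* proportional to $R$. The conditioning of the design therefore drops out, and the cost of the second bias is governed by a leverage score.

### 1.1 Organization

Section 2 states the results. Section 3 reduces them to a statement about the irrepresentable condition, which is proved in Section 4. Section 5 gives two illustrations and Section 6 lists open questions. Four technical lemmas are proved in the appendix.

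## 2 The Optimal Sparsity

We work under the following hypotheses.

*Design matrix.* $X\in\mathbb R^{n\times p}$ is arbitrary, deterministic or random, with $n,p\to\infty$ and $n/p\to\delta\in[0,1)$.

*Regression coefficients.* At sparsity $k$, each index belongs to the support $S$ with probability $k/p$, independently of the others and of $X$. The signs $s\in\{\pm1\}^S$ are uniform given $(X,S,z)$. The magnitudes are arbitrary and may depend on everything else.

*Noise.* $z$ is otherwise arbitrary, and may be zero.

We say that the Lasso *succeeds* if, for some $\lambda>0$, some solution satisfies $\operatorname{sgn}\widehat\beta(\lambda)=\operatorname{sgn}\beta$. It is *consistent up to sparsity $k$* if its success probability tends to one along every sequence of sparsities $k'\le k$.

### 2.1 Arbitrary designs

**Theorem 1.** *For any sequence of designs, if the Lasso is consistent up to sparsity $k$, then*
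$$k\le(1+o(1))\,\frac{n}{2(1-\delta)\log n}.$$

*Remark.* Rescaling the columns of $X$, or multiplying the model on the left by a matrix, only produces another design. The theorem therefore covers the Lasso with any penalty weights and any preconditioner that are computed from $X$.

### 2.2 Most favorable designs

The *Haar design* is $\sqrt{p/n}$ times the first $n$ rows of a uniformly random $p\times p$ orthogonal matrix. Up to scale, it is what the preconditioner of Jia and Rohe (2012) makes of an independent Gaussian design.

**Theorem 2.** *Let $z=0$ and fix $\nu>0$. With the Haar design, the Lasso is consistent up to sparsity $(1-\nu)\,n/(2(1-\delta)\log p)$.*

Theorem 2 is a short variant of Wainwright's calculation. Together with Theorem 1, it solves the design problem.

**Corollary.** *If $\log p\sim\log n$, the largest sparsity up to which some design makes the Lasso consistent is $(1+o(1))k^\star$.*

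This covers the proportional regime $\delta>0$ of Wang, Yang and Su (2020), where the best design improves on the Gaussian one by exactly the factor $1/(1-\delta)$. When $\delta=0$ and $p=n^{1+o(1)}$, the independent Gaussian design is itself optimal.

## 3 The Irrepresentable Condition

For $S\subset[p]$, define
$$K_S=\{X_S^\top u:\ u\in\operatorname{span}X_S,\ \|X^\top u\|_\infty\le1\},\qquad f(S)=2^{-|S|}\,\big|K_S\cap\{\pm1\}^S\big|.$$
The condition $s\in K_S$ is the irrepresentable condition with zero margin (Fuchs, 2004; Zhao and Yu, 2006). If $X_S$ has full column rank, a vector $b\in[-1,1]^S$ lies in $K_S$ exactly when $|\langle A,b\rangle|\le1$ for each least-squares coefficient vector $A=(X_S^\top X_S)^{-1}X_S^\top X_l$ with $l\notin S$.

A random set has *density* $\epsilon$ if it contains each index independently with probability $\epsilon$.

**Proposition 3.** *Let $0<\delta<1$ and $\kappa>\delta/(2(1-\delta))$. There is $\eta\in(0,1)$ with the following property. If $n/p\to\delta$ and $\epsilon\log p\to\kappa$, then no sequence of deterministic designs has $\mathbb Ef(S)\to1$ at both densities $\epsilon$ and $\eta\epsilon$.*

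Taking this proposition as given, we prove the two theorems.

*Proof of Theorem 1.* Let $z^\perp$ be the component of $z$ orthogonal to $\operatorname{span}X_S$. If the Lasso succeeds, its optimality conditions give $u\in\operatorname{span}X_S$ and $\lambda>0$ such that
$$X_S^\top u=s,\qquad\|X^\top(u+z^\perp/\lambda)\|_\infty\le1.$$
This necessary condition involves only $(X,S,s,z)$. If it also holds for $-s$, with some $\lambda'$, then $\|X^\top(u-z^\perp/\lambda')\|_\infty\le1$, and convexity gives $s\in K_S$. Hence $1-\mathbb Ef(S)$ is at most twice the failure probability.

Suppose that $k\ge(1+\nu)k^\star$ along a subsequence. If $\delta>0$, take $\kappa$ slightly above $\delta/(2(1-\delta))$ and $\epsilon=\kappa/\log p$. Then $\mathbb Ef(S)\to1$ at both densities of Proposition 3. The same holds for suitable realizations of $X$, which is a contradiction.

If $\delta=0$, choose $\delta'>0$ and $\kappa$ with $\delta'/(2(1-\delta'))<\kappa<(1+\nu)\delta'/2$. Retain each column with probability $n/(\delta'p)$, and draw $S$ from the retained columns with density $\kappa/\log n$ or $\eta\kappa/\log n$. Both choices correspond to sparsities below $k$, and deleting columns outside $S$ can only increase $f(S)$. So some realization of the retained design has $(1+o(1))n/\delta'$ columns and contradicts Proposition 3. ∎

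*Proof of Theorem 2.* Condition on $S$ and $s$. We may assume $|S|\le(1-\nu/2)n/(2(1-\delta)\log p)$. The matrix $X_S$ has the law of $\sqrt{p/n}\,G_1(G^\top G)^{-1/2}$, where $G$ is a $p\times|S|$ Gaussian matrix and $G_1$ consists of its first $n$ rows. Hence $X_S^\top X_S\to I$ in operator norm, in probability.

For $u=X_S(X_S^\top X_S)^{-1}s$, it follows that
$$\|X_{S^c}^\top u\|^2=\frac pn\|u\|^2-|S|=(1+o_{\mathbb P}(1))\,|S|\,\frac{p-n}{n}.$$
Given $X_S$, the direction of $X_{S^c}^\top u$ is uniform. Its largest entry in absolute value is thus at most $(1+o_{\mathbb P}(1))\sqrt{2|S|(1-\delta)(\log p)/n}<1$. For small $\lambda$, the vector $\beta_S-\lambda(X_S^\top X_S)^{-1}s$, padded with zeros, then satisfies the optimality conditions and has the correct signs. ∎

## 4 Proof of Proposition 3

Write $L=\log p$. Fix $\alpha\in(\delta,1)$ and $\eta\in(0,0.01)$ so that, with $c=(1+\eta)/(1-\eta)$,
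$$\frac{c^2\alpha}{2(1-\alpha)(1-\eta)\kappa}<1-3\eta.\tag{4.1}$$
Assume for contradiction that $\mathbb Ef(S)\to1$ at both densities.

Throughout, $p$ is large and constants depend only on $\delta,\kappa,\alpha,\eta$. A quantity is *negligible* if it is $O(L^{-C})$ for every $C$. We write $S\cup l$ and $S\setminus l$ for adding and removing one index.

We repeatedly use the following discrete form of Mecke's formula. If each index $l$ of a set $F$ belongs to $S$ independently, with odds $\omega_l>0$, then
$$\mathbb E\sum_{l\in F\setminus S}g(l,S)=\mathbb E\sum_{l\in F\cap S}\frac{g(l,S\setminus l)}{\omega_l}.\tag{4.2}$$

### 4.1 Two facts valid for every design

The first lemma says that a large value of $f$ bounds the regression coefficients, and that adding one variable rarely lowers $f$. Put $\bar f=\max\{f,0.9\}$.

**Lemma 4.** *(a) If $f(S)\ge0.9$, then $X_S$ has full column rank, and the coefficients of any other column regressed on $X_S$ have Euclidean norm at most $2$.*

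*(b) For every $S$, $\ \sum_{l\in S}\big(\bar f(S\setminus l)-\bar f(S)\big)_+^2\le2\log(2p+1)$.*

For $b\in[-1,1]$, let $I(b)=\frac{1+b}2\log(1+b)+\frac{1-b}2\log(1-b)$, so that $b^2/2\le I(b)\le b^2$. For a vector, $I(b)=\sum_lI(b_l)$ is the entropy cost of giving independent signs the means $b$. The second lemma says that many cheap, nearly orthogonal points outside $K_S$ keep $f(S)$ away from one.

**Lemma 5.** *Fix a constant $K$, and let $S\subset[p]$ and $0\le\tau\le L$. Suppose that for at least $e^{\tau+\eta L}$ indices $j$ there are disjoint sets $Z_j$ and vectors $b^j\in[-1,1]^S\setminus K_S$ and $m^j\in\mathbb R^S$ such that*
$$I(b^j)\le\tau,\qquad\|(b^j-m^j)_{S\setminus Z_j}\|\le K,\qquad\|m^j_{S\setminus Z_j}\|_\infty\le\tfrac14 .$$
*Suppose also that the matrix with rows $m^j$ has operator norm at most $L^2$. Then $f(S)\le1-c_0$ for large $p$, where $c_0=c_0(\eta,K)>0$.*

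### 4.2 Linear dependencies

Let $S_0$ have density $\eta\epsilon$. Adding each other index independently with odds
$$\omega=\frac{(1-\eta)\epsilon}{1-\epsilon}\sim\frac{(1-\eta)\kappa}{L}$$
produces a set $S$ of density $\epsilon$. Let $r_l$ be the component of $X_l$ orthogonal to $\operatorname{span}X_{S_0}$. Put $V=\{j\notin S_0:f(S_0\cup j)\ge0.9\}$ and
$$a_{jl}=\langle r_j,r_l\rangle/\|r_j\|^2\qquad(j\in V,\ l\in[p]).$$
The number $a_{jl}$ is the coefficient of $X_j$ when $X_l$ is regressed on $X_{S_0\cup j}$. Applying (4.2) to $S_0$, together with Lemma 4(a), gives
$$\mathbb E(p-|V|)=o(p),\qquad\mathbb E\sum_{j\in V}\sum_la_{jl}^2=O(pL).$$
By Markov's inequality, we can fix $S_0$ so that both bounds hold without the expectation and $\mathbb E[f(S)\mid S_0]\to1$.

Discard from $V$ every index whose row or column in $(a_{jl})$ has squared norm above $C_0L$. For a large constant $C_0$, the number of remaining indices exceeds $n/\alpha$ by a constant multiple of $p$.

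We now use Theorem 2 of Cohen et al. (2015): *the rows of any matrix with $n$ columns can be multiplied by numbers in $[0,1]$, all but at most $n/\alpha$ of them equal to one, so that every leverage score is at most $\alpha$.* We apply it to the remaining rows $r_l/\|r_l\|^2$.

This gives weights $0\le w_l\le\|r_l\|^{-2}$, and we set $w_l=0$ for all other indices. Let $U=\{l:w_l>0\}$, and call $j\in U$ a *root* if $w_j=\|r_j\|^{-2}$. There are $\Omega(p)$ roots, and
$$\sum_la_{il}^2=O(L),\qquad\sum_{l\in U}a_{li}^2=O(L)\qquad(i\in U).\tag{4.3}$$

Let $P$ be the orthogonal projector of $\mathbb R^U$ onto $\{(w_l\langle r_l,u\rangle)_{l\in U}:u\in\mathbb R^n\}$. Its diagonal entries are the leverage scores. For $t\in U$, define $x^t_l=P_{tl}/(1-P_{tt})$ for $l\ne t$, and $x^t_t=0$. Then
$$(I-P)e_t=(1-P_{tt})(e_t-x^t),\qquad\|x^t\|^2=\frac{P_{tt}}{1-P_{tt}}\le\frac\alpha{1-\alpha}.\tag{4.4}$$
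The matrix with rows $x^t$ has operator norm at most $1/(1-\alpha)$.

### 4.3 Starting vectors

For a root $j$, let $N_j=\{l\in U:|a_{jl}|>\eta/2\}$, a set of size $O(L)$. We would like to start from the mean signs $b_l=a_{jl}$ and perturb them. The difficulty is that $|a_{jl}|$ may be extremely close to one for many $l$, leaving no room. The next lemma provides a starting vector with enough room, at the expense of forcing a few indices into $S$. Put $q=\lceil L^{1/10}\rceil^2$.

**Lemma 6.** *For each root $j$ there are a set $\Pi\subset N_j$ with $|\Pi|=O(L^{0.9})$ and a vector $u=\sum_{i\in\Pi}c_ir_i/\|r_i\|^2$ with $\sum_i|c_i|\le3$, such that $v=X^\top u$ satisfies $\|v_\Pi\|_\infty\le1$ and one of the following holds.*

*(I) $\|v\|_\infty>1$.*

*(II) $\|v\|_\infty\le1$, and $|v_l|\le\eta$ for $l\in U\setminus N_j$. Moreover, there are a target $t\in\Pi$ and a number $\rho\in(0,1]$ such that $v_t=1$, $\ \gamma:=c_t/\|r_t\|^2\le\rho w_t$, and*
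$$1-|v_l|\ge\frac{\rho w_l}{2q}\operatorname{dist}^2(r_l,\operatorname{span}r_\Pi)\qquad(l\in N_j\setminus\Pi).\tag{4.5}$$

We suppress the dependence of $\Pi,v,t,\rho,\gamma$ on $j$, and write $x=x^t$. By (4.3), $\|v\|^2=O(L)$. Set $Z_j=N_j$ in case (I), and in case (II) set
$$Z_j=N_j\cup\{l\in U:\ |x_l|>L^{-2}\ \text{or}\ |v_l|>L^{-2}\}.$$

Each $Z_j$ has $L^{O(1)}$ elements. Each index $l$ also lies in only $L^{O(1)}$ of these sets. Indeed, $l\in Z_j$ forces $|P_{il}|$ or $|a_{il}|$ to be $\Omega(L^{-2})$ for some $i\in N_j$. There are $O(L^5)$ such $i$, and each lies in $O(L)$ of the sets $N_j$.

We can therefore choose a set $J$ of $p^{1-o(1)}$ roots, all in the same case, whose sets $Z_j$ are disjoint.

**Case (I) is impossible.** Let $B_j$ be the event that $\Pi\subset S$, $\|v_S\|_\infty\le1$ and $\|v_{S\setminus\Pi}\|\le K$. We have $\|v\|^2=O(L)$, $v_{S_0}=0$ and $\omega=O(1/L)$. So for a large constant $K$, the probability $\mathbb P(B_j\mid\Pi\subset S)$ is bounded below.

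The average over $j\in J$ of $\mathbf 1_{B_j}/\mathbb P(\Pi\subset S)$ thus has mean bounded below. Its second moment is at most $1+o(1)$, because the sets $\Pi$ are disjoint and $\mathbb P(\Pi\subset S)=p^{-o(1)}$. Hence $p^{1-o(1)}$ of the events $B_j$ occur with probability bounded below.

On $B_j$ we have $u\in\operatorname{span}X_S$, so $v_S\notin K_S$, and also $I(v_S)=o(L)$. Lemma 5 with $m^j=0$ now contradicts $\mathbb E[f(S)\mid S_0]\to1$.

From now on all roots in $J$ are in case (II). The mean of $\|v_{S\setminus U}\|^2$ is $O(1)$ for each root. We may therefore fix $S\setminus U$, and discard half of $J$, so that $\|v_{S\setminus U}\|=O(1)$ for every $j\in J$ and the conditional mean of $f(S)$ still tends to one. Below, $\mathbb P$ denotes this conditional law.

### 4.4 Tilting the support

Choose $\zeta\to0$ with $\zeta\ge1/L$ and $\mathbb P(f(S)<1-\zeta)\to0$. Call $S$ *good* if $f(S)\ge1-\zeta$, and let
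$$D(S)=\{l\in U\setminus S:\ \bar f(S\cup l)<\bar f(S)-\zeta\}.$$
By (4.2) and Lemma 4(b),
$$\mathbb E|D(S)|=O(L^4).\tag{4.6}$$

For $j\in J$, call the indices in $U\setminus\Pi$ *free*. Define a law $\mathbb P_j$ under which $\Pi\setminus t\subset S$, $\ t\notin S$, and the free indices enter $S$ independently with odds
$$\omega_l=\begin{cases}\omega+4q|x_l|,&l\in N_j,\\ \sqrt{\omega^2+c^2x_l^2},&l\in Z_j\setminus N_j,\\ \omega,&l\notin Z_j.\end{cases}$$
Let $\Lambda_j=d\mathbb P_j/d\mathbb P$. Write $\bar{\mathbb P}$ and $\bar{\mathbb E}$ for drawing $j$ uniformly from $J$ and then $S$ from $\mathbb P_j$. The cost of biasing the signs will be bounded by
$$Y=|S\cap N_j|+\frac{\|v_{S\setminus N_j}\|^2}\eta+\sum_{l\in(S\cap U)\setminus N_j}I\Big(\frac{c|x_l|}{\omega_l}\Big).$$
Call $S$ *tame* (for $j$) if
$$\Lambda_j\le p^{0.38},\quad Y\le L,\quad\log\Lambda_j+Y\le(1-2\eta)L,\quad\|v_S\|^2\le\frac L{400},\quad\|v_{S\setminus Z_j}\|\le K.$$

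**Lemma 7.** *For a large constant $K$, the probability $\mathbb P_j(S\text{ is not tame})$ is negligible, uniformly in $j$.*

This lemma is the only place where the sharp inequality (4.1) is used.

The variables $\Lambda_j\mathbf 1\{\Lambda_j\le p^{0.38}\}$ are independent under $\mathbb P$, so their average has second moment at most $2$. The Cauchy–Schwarz inequality and Lemma 7 give
$$\bar{\mathbb P}(S\text{ is good})\to1.\tag{4.7}$$

Call $S$ *fragile* if $t\in D(S)$, or if some $b\in[-1,1]^S\setminus K_S$ has $\|b-v_S\|\le2$. Call a free index $l\in S$ *removable* if $S\setminus l$ is good, tame and not fragile, and $l\notin D(S\setminus l)$. Let $\mathcal F$ be the event that $S$ is fragile and, in addition, either is good and tame or has a removable index. We claim that
$$\bar{\mathbb P}(\mathcal F)\le p^{-0.58}.\tag{4.8}$$

On $\mathcal F$ we have $f(S)\ge1-2\zeta$, $\ \Lambda_j\le p^{0.39}$, $\ \|v_S\|^2\le L/400+1$ and $\|v_{S\setminus Z_j}\|\le K+1$. Any $b$ witnessing fragility then has $I(b)\le L/100$. For fixed $S$, Lemma 5 with $m^j=0$ allows at most $p^{0.02}$ such roots. At most $|D(S)|$ roots have $t\in D(S)$, since the targets are distinct. Thus $\bar{\mathbb P}(\mathcal F)\le p^{0.39}(p^{0.02}+\mathbb E|D(S)|)/|J|$, which proves (4.8).

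### 4.5 Pushing the target

Let $S$ be in the support of $\mathbb P_j$, with $X_S$ of full column rank. Let $A\in\mathbb R^S$ be the coefficients of $X_t$ regressed on $X_S$, and put $R=\|X_t-X_SA\|^2$. Since $u-\gamma X_t\in\operatorname{span}X_S$,
$$\langle A,v_S\rangle=1-\gamma R.\tag{4.9}$$
When $R>0$, define
$$M_l(S)=\frac{\langle X_l,X_t-X_SA\rangle}R,\qquad\mu_l(S)=\frac{w_l}{w_t}M_l(S)\qquad(l\in U).$$
The vector $\mu(S)$ lies in the range of $P$, vanishes on $S$, and has $\mu_t=1$. For a free index $l\in S$, write
$$\tilde M_l=M_l(S\setminus l),\qquad\tilde\mu_l=\mu_l(S\setminus l),\qquad d_l=\operatorname{dist}^2\big(X_l,\operatorname{span}X_{(S\cup t)\setminus l}\big).$$
Note that $d_l\le\operatorname{dist}^2(r_l,\operatorname{span}r_\Pi)\le1/w_l$.

Suppose $R>0$, and let $\Omega$ be the inverse Gram matrix of $X_{S\cup t}$. Then $A_l=-\Omega_{lt}/\Omega_{tt}$, $\ \tilde M_l=-\Omega_{lt}/\Omega_{ll}$, $\ R=1/\Omega_{tt}$ and $d_l=1/\Omega_{ll}$. Consequently
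$$A_ld_l=R\tilde M_l,\qquad d_l=(1-A_l\tilde M_l)\operatorname{dist}^2(X_l,\operatorname{span}X_{S\setminus l}).\tag{4.10}$$

Let $h$ be supported on the free indices of $S$, with $|h_l|\le1/(2q)$ on $N_j$ and $|h_l|\le1-\eta$ elsewhere. By Lemma 6, the vector
$$b_l(h)=v_l+\rho\,h_lw_ld_l\qquad(l\in S)$$
lies in $[-1,1]^S$. By (4.9) and (4.10),
$$\langle A,b(h)\rangle=1+R\Big(\rho w_t\sum_lh_l\tilde\mu_l-\gamma\Big).$$
This is the cancellation described in the introduction. Whatever the size of $R>0$,
$$\sum_lh_l\tilde\mu_l>1\quad\Longrightarrow\quad b(h)\notin K_S.\tag{4.11}$$

If $S$ has a removable index and is not fragile, then $f(S\cup t)\ge1-3\zeta$, so $R>0$. Taking $h$ of norm $1/(2q)$, proportional to $\tilde\mu$ on the removable indices, shows that
$$\sum_{l\text{ removable}}\tilde\mu_l^2\le4q^2\qquad\text{if $S$ is not fragile.}\tag{4.12}$$

For fragile sets we need a weaker bound: *at most $|N_j|+6$ removable indices have $|\tilde\mu_l|>2q$.* Every such index satisfies $|A_l|>\gamma R$. For $R>0$ this follows from (4.10). For $R=0$ it holds because $X_t\notin\operatorname{span}X_{S\setminus l}$.

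Suppose that seven such indices lie outside $N_j$, and let $l$ have the smallest $|A_l|$ among them. Starting from $v_{S\setminus l}$, add $\frac12\operatorname{sgn}A_i$ at each of the other six. Since $S\setminus l$ is not fragile, the result lies in $K_{S\setminus l}$, and so it extends to some $b\in K_S$. But
$$\langle A,b\rangle\ge1-\gamma R+3|A_l|-2|A_l|>1,$$
which is a contradiction.

Call $S$ *regular* if it is good, tame and not fragile, and $|\mu_l(S)|\le2q$ for all $l\in U\setminus D(S)$. By (4.2), (4.12) and the bound just proved, the probability that only the last requirement fails is at most $O(L)\,\omega^{-1}\bar{\mathbb P}(\mathcal F)$. With Lemma 7 and (4.8), we conclude that
$$\bar{\mathbb P}(S\text{ is good but not regular})\quad\text{is negligible.}\tag{4.13}$$

### 4.6 The contradiction

Let $T(S)$ be the set of removable $l$ for which $S\setminus l$ is regular, and define
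$$W=\sum_{l\in T(S)}\frac{x_l\tilde\mu_l}{\omega_l}.$$
We show that $\bar{\mathbb E}W\to1$, and then that $\limsup\bar{\mathbb E}W\le1/(1+\eta)$.

**Linear dependence forces $\bar{\mathbb E}W\to1$.** By (4.2),
$$\bar{\mathbb E}W=\bar{\mathbb E}\Big[\mathbf 1_{\rm regular}\sum_{l\in U\setminus D(S)}x_l\mu_l(S)\Big].$$
Let $H_S$ be the orthogonal projector onto the vectors of $\ker P$ that vanish on $D(S)$. Then $\Delta_S=I-P-H_S$ is a projector of rank at most $|D(S)|$. The vector $H_Se_t$ vanishes on $D(S)$ and is orthogonal to $\mu(S)$. So for regular $S$, (4.4) gives
$$\Big|1-\sum_{l\notin D(S)}x_l\mu_l(S)\Big|\le\frac{\|\Delta_Se_t\|}{1-\alpha}\Big(\sum_{l\notin D(S)}\mu_l(S)^2\Big)^{1/2}.$$

Because the targets are distinct, (4.6) yields
$$\bar{\mathbb E}\big[\mathbf 1_{\rm regular}\|\Delta_Se_t\|^2\big]\le\frac{p^{0.38}\,\mathbb E|D(S)|}{|J|}\le p^{-0.62+o(1)}.$$
By (4.2), (4.8) and (4.12),
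$$\bar{\mathbb E}\Big[\mathbf 1_{\rm regular}\sum_{l\notin D(S)}\mu_l(S)^2\Big]\le1+\bar{\mathbb E}\sum_{l\in T(S)}\frac{\tilde\mu_l^2}{\omega_l}\le1+\frac{4q^2}\omega\big(1+p\,\bar{\mathbb P}(\mathcal F)\big)\le p^{0.42+o(1)}.$$
The product of these two bounds tends to zero. The Cauchy–Schwarz inequality, (4.7) and (4.13) now give $\bar{\mathbb E}W\to1$.

**Consistency forces $\bar{\mathbb E}W\le1/(1+\eta)+o(1)$.** We always have $|W|\le2q\|x\|_1/\omega\le p^{1/2+o(1)}$, so fragile sets contribute $o(1)$ by (4.8). On other sets, (4.12) gives $|W|\le2q\|x\|/\omega\le L^2$. It remains to show that
$$\bar{\mathbb P}\big(S\text{ is not fragile},\ W>1/(1+\eta)\big)\quad\text{is negligible.}\tag{4.14}$$

We may restrict this event to sets $S$ that are tame and satisfy
$$\sum_{l\in(S\cap U)\setminus Z_j}\frac{x_l^2}{\omega^2}\,\mathbf 1\{S\setminus l\text{ is good but not regular}\}\le1,\tag{4.15}$$
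since the left side has negligible mean by (4.2) and (4.13).

On the restricted event, take $h_l=(1+\eta)x_l/\omega_l$ for $l\in T(S)$ and $h_l=0$ otherwise. The choice of the odds $\omega_l$ ensures that $h$ obeys the bounds required in Section 4.5. By (4.11), $b^j=b(h)$ lies outside $K_S$. For $l\in(S\cap U)\setminus N_j$,
$$|b^j_l|\le\eta\cdot\frac{|v_l|}\eta+(1-\eta)\cdot\frac{c|x_l|}{\omega_l},$$
so the convexity of $I$ gives $I(b^j)\le Y$.

To apply Lemma 5, set $m^j_l=0$ for $l\in S\setminus U$. For $l\in S\cap U$, set
$$m^j_l=\frac{(1+\eta)\rho\,x_l}\omega\,g_l,\qquad g_l=w_l\operatorname{dist}^2(X_l,\operatorname{span}X_{S\setminus l})\,\mathbf 1\{S\setminus l\text{ is good},\ l\notin D(S\setminus l)\}.$$
The numbers $g_l\in[0,1]$ do not depend on $j$. Hence the matrix with rows $m^j$ has operator norm $O(L)$. Also $|m^j_l|=O(1/L)$ outside $Z_j$.

For $l\in T(S)\setminus Z_j$, (4.10) gives $b^j_l-m^j_l=v_l-A_l\tilde M_lm^j_l$. Here $\|A\|\le2$ and $|\tilde M_l|\le2$, by Lemma 4(a) applied to $S$ and to $(S\setminus l)\cup t$. For the other $l\in S\setminus Z_j$ we have $b^j_l=v_l$, and the entries $m^j_l$ are controlled by (4.15). Altogether,
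$$\|(b^j-m^j)_{S\setminus Z_j}\|\le K+6.$$

Since $f(S)\ge1-2\zeta$, Lemma 5 shows that for fixed $S$ and $\tau\le L$, fewer than $e^{\tau+\eta L}$ roots satisfy the restricted event with $\tau-1<Y\le\tau$. By tameness, each of them has $\Lambda_j\le e^{(1-2\eta)L-\tau+1}$. Summing over $O(L)$ values of $\tau$, the restricted event has probability at most
$$O(L)\,\frac{p^{1-\eta}}{|J|}=p^{-\eta+o(1)}.$$
This proves (4.14), and with it Proposition 3. ∎

## 5 Illustrations

*The gain from preconditioning.* Take $n/p=2/3$, one of the shapes simulated by Wang, Yang and Su (2020). The Gaussian design is consistent up to $n/(2\log p)$. In the noiseless case, orthogonalizing its rows triples this limit by Theorem 2. By Theorem 1, no other preconditioner, column weighting or redesign of the experiment gains anything further to leading order.

*Why the bound contains $\log n$.* Split $\mathbb R^n$ into $n/2$ orthogonal planes, and place $2p/n$ pairwise non-parallel unit columns in each. If $k=o(\sqrt n)$, then with high probability no plane contains two true variables, and the irrepresentable condition holds. This works for arbitrarily large $p$. Hence $\log n$ cannot be replaced by $\log p$ in Theorem 1 without restricting the growth of $p$.

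## 6 Discussion

We have shown that the logarithmic barrier to exact model selection is a property of the Lasso itself. Once a constant fraction of the columns is redundant, no design removes the barrier, and in the proportional regime a design with random orthogonal rows is best possible.

Several questions remain open. First, we prove that the success probability does not tend to one beyond $k^\star$. We expect that it tends to zero, but our second-moment argument does not show this. Second, when $p=n^a$ with $a>1$, Theorems 1 and 2 differ by the factor $a$. Third, our theorem concerns exact selection. It would be valuable to find the optimal trade-off between true and false discoveries over all designs, and to learn how it depends on effect size heterogeneity.

## A Technical Proofs

### A.1 Proof of Lemma 4

(a) If $X_S$ is rank deficient, then $K_S$ lies in a proper subspace, so $f(S)\le1/2$. If a coefficient vector has $\|A\|>2$, the Paley–Zygmund inequality gives $\mathbb P(|\langle A,s\rangle|>1)\ge3/16$, so $f(S)<0.9$.

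(b) Suppose first that $X_Sh=0$ for some $h\ne0$. If $f(S\setminus l)>0.9$, then (a) gives $h_l^2\ge\|h\|^2/5$. So at most five terms of the sum are nonzero, and each is at most $0.01$.

When $X_S$ has full column rank, we adapt the argument of Kane (2014). The set $K_S$ is cut from the cube by at most $2p$ constraints $\langle A^i,b\rangle\le1$. For a vertex $s$, let $i(s)$ be the first constraint it violates, and put $\phi_l(s)=s_l\operatorname{sgn}A^{i(s)}_l$. For $s\in K_S$, put $i(s)=\infty$ and $\phi_l(s)=0$.

Consider an edge $\{s,s'\}$ of the cube in direction $l$. If $i(s)=i(s')$, then $\phi_l(s)+\phi_l(s')=0$. If $i(s)<i(s')$, then $s'$ satisfies constraint $i(s)$, so $\phi_l(s)=1$. In both cases $\phi_l(s)+\phi_l(s')\ge0$.

If the edge meets $K_S$, its endpoints violate no common constraint, so $\phi_l=1$ at each endpoint outside $K_S$. Every point of $K_{S\setminus l}$ extends to a point of $K_S$. Hence at least a fraction $f(S\setminus l)$ of the edges in direction $l$ meet $K_S$, and
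$$\mathbb E\phi_l\ge\theta_l:=\big(f(S\setminus l)-f(S)\big)_+.$$
The standard bound for a maximum of sub-Gaussian variables gives
$$\|\theta\|^2\le\mathbb E\sum_l\theta_l\phi_l\le\mathbb E\max\Big\{0,\ \max_i\sum_l\theta_ls_l\operatorname{sgn}A^i_l\Big\}\le\|\theta\|\sqrt{2\log(2p+1)}.$$
Replacing $f$ by $\bar f$ can only decrease each $\theta_l$. ∎

### A.2 Proof of Lemma 5

We may assume that $X_S$ has full column rank. Each $b^j$ violates some constraint $\langle A^j,b\rangle\le1$ of $K_S$.

*Rounding.* Choose $\eta'\in(0,1/2)$ with $\log2\le(1+\eta/4)I(1-\eta')$. Replace every coordinate with $|b^j_l|>1-\eta'$ by the sign of $A^j_l$, taken to be $1$ if $A^j_l=0$. The violation persists, and now $I(b^j)\le\tau+\eta L/4$. At most $16K^2$ of the changed coordinates lie outside $Z_j$. So $e^j=(b^j-m^j)\mathbf 1_{S\setminus Z_j}$ has norm at most $9K$.

*Near orthogonality.* Let $g^j=b^j-e^j$. The vectors $g^j-m^j$ have disjoint supports and norms $O(L^2)$, so the matrix with rows $g^j$ has operator norm $O(L^2)$. Write
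$$\langle b^i,b^j\rangle=\langle g^i,b^j\rangle+\langle e^i,g^j\rangle+\langle e^i,e^j\rangle.$$
Since $\|b^j\|^2=O(L)$, each $b^j$ and each $e^j$ has inner product exceeding one in absolute value with only $O(L^5)$ of the vectors $g^i$. By Turán's theorem, there is a subfamily $H$ with $|H|\ge e^{\tau+\eta L/2}$ in which $\langle b^i,b^j\rangle\le81K^2+2$ whenever $i\ne j$.

*Second moment.* Let $\ell_j(s)=\prod_l(1+b^j_ls_l)$ be the density of independent signs with means $b^j$. Under this law, $\xi=\langle A^j,s-b^j\rangle$ is centered, and the rounding ensures $\mathbb E\xi^4\le(3+4/\eta')(\mathbb E\xi^2)^2$. A centered, nonzero variable satisfies $\mathbb P(\xi\ge0)\ge(\mathbb E\xi^2)^2/(4\mathbb E\xi^4)$. Thus $s\notin K_S$ with probability at least some $c_1(\eta)>0$, and this is trivial if $\xi\equiv0$.

Under the same law, $\log\ell_j$ has mean $I(b^j)$ and variance $O(\|b^j\|^2)=O(L)$. So $\ell_j\le e^{\tau+\eta L/2}$ with probability $1-o(1)$. For uniform signs, consider
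$$\Psi=\frac1{|H|}\sum_{j\in H}\ell_j\,\mathbf 1\{s\notin K_S,\ \ell_j\le e^{\tau+\eta L/2}\}.$$
We have $\mathbb E\Psi\ge c_1/2$. Since $\mathbb E\ell_i\ell_j\le e^{\langle b^i,b^j\rangle}$, we also have $\mathbb E\Psi^2\le1+e^{81K^2+2}$. Finally, $1-f(S)\ge(\mathbb E\Psi)^2/\mathbb E\Psi^2$. ∎

### A.3 Proof of Lemma 6

Write $N=N_j$ and $m=\sqrt q$. If $|a_{il}|>1$ for some $i\in N$ and some $l$, then (I) holds with $\Pi=\{i\}$ and $u=r_i/\|r_i\|^2$. So assume $|a_{il}|\le1$ for all $i\in N$ and all $l$. If $|N|\le q+1$, then (II) holds with $\Pi=N$, $\ t=j$, $\ u=w_jr_j$ and $\rho=1$. So assume also that $|N|>q+1$.

Choose $\theta\in(0,1)$ smaller than every positive value of $w_l\operatorname{dist}^2(r_l,\operatorname{span}r_E)/(2q)$ with $l\in N$ and $E\subset N$. Put
$$u_0=(1-\theta)w_jr_j,\qquad\xi_l=1-|\langle u_0,r_l\rangle|>0.$$
For $j\in E\subset N$ and $l\in N\setminus j$, define
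$$\rho_l(E)=\frac{\xi_l}{w_l\operatorname{dist}^2(r_l,\operatorname{span}r_{E\setminus l})}\in(0,\infty].$$
This quantity is nondecreasing in $E$.

*Sampling.* We use a leave-one-out argument in the style of Gärtner and Welzl (2001). Let $E$ consist of $j$ and a uniformly random $q$-element subset of $N\setminus j$. Let $\rho_*$ be the $m$-th smallest of the values $\rho_i(E)$, $i\in E\setminus j$. Call $l\in N\setminus E$ *exceptional* if $\rho_l(E)<\rho_*$.

If $l$ is exceptional, monotonicity shows that fewer than $m$ other elements $i$ of $(E\cup l)\setminus j$ have $\rho_i(E\cup l)\le\rho_l(E\cup l)$. At most $m$ of the $q+1$ elements of that set can have this property. By symmetry, a random $l\in N\setminus E$ is exceptional with probability at most $m/(q+1)\le1/m$.

Fix $E$ with at most $|N|/m$ exceptional indices, and let $\Pi_0$ be $E$ together with these indices. Then $|\Pi_0|=O(L^{0.9})$, and $\rho_l(E)\ge\rho_*$ for all $l\in N\setminus\Pi_0$.

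*The case $\rho_*\ge1/q$.* Take $\Pi=\Pi_0$, $\ t=j$, $\ u=w_jr_j$ and $\rho=1$. Since $1-|a_{jl}|\ge\xi_l-\theta$, the choice of $\theta$ gives (4.5). The other assertions of (II) are immediate.

*The case $\rho_*<1/q$.* Let $E'\subset E\setminus j$ consist of $m$ indices with $\rho_i(E)\le\rho_*$. These values are finite, so the vectors $r_i$, $i\in E'\cup j$, are linearly independent. For $i\in B\subset E'$, define $\psi_i^B\in\operatorname{span}r_{B\cup j}$ by
$$\langle\psi^B_i,r_i\rangle=\xi_i,\qquad\langle\psi^B_i,r_l\rangle=0\quad\text{for }l\in(B\cup j)\setminus i.$$
Its coefficient on $r_i$ equals $w_i\rho_i(B\cup j)\le\rho_*w_i$. Call $B$ *safe* if
$$\sum_{i\in B}|\langle\psi^B_i,r_l\rangle|\le\xi_l\qquad\text{for all }l\in[p].$$

Suppose that all proper subsets of $B$ are safe. For distinct $i,i'\in B$,
$$\psi^B_i=\psi_i^{B\setminus i'}-\frac{\langle\psi_i^{B\setminus i'},r_{i'}\rangle}{\xi_{i'}}\,\psi^B_{i'}.$$
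So the coefficient of $\psi^B_i$ on $r_{i'}$ is at most $\rho_*w_{i'}$ in absolute value. Write $\psi^B_i=\sum_lc_lr_l/\|r_l\|^2$. Then $|c_l|\le1/q$ for $l\in B$, and orthogonality to $r_j$ gives $c_j=-\sum_{l\in B}c_la_{lj}$. Therefore
$$\sum_l|c_l|\le\frac2m,\qquad\|X^\top\psi^B_i\|_\infty\le\frac2m.\tag{A.1}$$

If $E'$ has an unsafe subset, take a minimal one $B$, and an index $l$ at which safety fails. Choose the signs in $u=u_0+\sum_{i\in B}\pm\psi^B_i$ so that $|v_l|>1$. We still have $|v_i|\le1$ on $\Pi=B\cup j$. By (A.1), the coefficients of $u$ sum to at most $3$ in absolute value. So (I) holds.

Otherwise all subsets of $E'$ are safe. For each $l$, at most one $i\in E'$ has $|\langle\psi^{E'}_i,r_l\rangle|>\xi_l/2$. Hence there is $t\in E'$ for which this happens for at most $|N|/m$ indices $l\in N$. Add those indices to $\Pi_0$ to form $\Pi$, and take
$$u=\operatorname{sgn}(a_{jt})\,u_0+\psi^{E'}_t,\qquad\rho=\rho_*.$$
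Then $v_t=1$ and $\gamma\le\rho w_t$, and safety gives $\|v\|_\infty\le1$. By (A.1), $|v_l|\le\eta/2+2/m\le\eta$ on $U\setminus N$. For $l\in N\setminus\Pi$,
$$1-|v_l|\ge\frac{\xi_l}2\ge\frac{\rho w_l}2\operatorname{dist}^2(r_l,\operatorname{span}r_E),$$
which implies (4.5). ∎

### A.4 Proof of Lemma 7

We first compute means under $\mathbb P_j$. The relative entropy between Bernoulli laws with odds $\omega\chi$ and $\omega$, where $\chi\ge1$, is
$$\int_\omega^{\omega\chi}\frac{\log(o/\omega)}{(1+o)^2}\,do\le\omega(\chi\log\chi-\chi+1).$$

The indices in $N_j$ contribute $o(L)$ to the means of both $\log\Lambda_j$ and $Y$. Indeed, $|\Pi|=O(L^{0.9})$, $\ \sum_{l\in N_j\setminus\Pi}\omega_l=O(q\sqrt L)=O(L^{0.7})$, and each included index costs $O(\log L)$. The middle term of $Y$ has mean $O(\sqrt L)$, because $\omega_l\le\omega+c|x_l|$ outside $N_j$, while $\|v\|_\infty\le1$ and $\|v\|^2=O(L)$.

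For $l\in U\setminus N_j$, put $\theta_l=c|x_l|/\omega$. If $l\in Z_j$, then $\omega_l=\omega\chi$ with $\chi=\sqrt{1+\theta_l^2}$. Since $\log y\le y/e$, its contribution to $\mathbb E_j\log\Lambda_j$ is at most
$$\omega\int_1^\chi\log y\,dy\le\frac{\omega\theta_l^2}{2e}.$$
Its contribution to $\mathbb E_j(\log\Lambda_j+Y)$, apart from the middle term of $Y$, is at most
$$\omega\big(\chi\log\chi-\chi+1+\chi I(\theta_l/\chi)\big)=\omega\big(\theta_l\operatorname{arcsinh}\theta_l-\chi+1\big)=\omega\int_0^{\theta_l}\operatorname{arcsinh}y\,dy\le\frac{\omega\theta_l^2}2.$$
If $l\notin Z_j$, then $\theta_l=O(1/L)$. Such an index contributes nothing to $\log\Lambda_j$, and at most $(1+o(1))\omega\theta_l^2/2$ to the mean of the last term of $Y$.

By (4.1) and (4.4),
$$\sum_l\frac{\omega\theta_l^2}2\le\frac{c^2\|x\|^2}{2\omega}\le(1-3\eta)L.$$
It follows that
$$0\le\mathbb E_j\log\Lambda_j\le\frac Le+o(L),\qquad\mathbb E_j(\log\Lambda_j+Y)\le(1-3\eta+o(1))L.$$
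The estimates above also give $\mathbb E_j\|v_S\|^2=O(L^{0.9})$.

Each of $\log\Lambda_j$, $Y$ and $\|v_S\|^2$ is a constant plus a sum of independent nonnegative terms. These terms are $O(\log L)$, and their means sum to $O(L)$. By Bernstein's inequality, a deviation of any fixed multiple of $L$ has probability $\exp(-\Omega(L/\log L))$, which is negligible. Since $1/e<0.38$, this gives the first four conditions of tameness.

Finally, $\|v_{S\setminus Z_j}\|^2$ is a bounded constant plus a sum of independent terms, each at most $L^{-4}$, with bounded total mean. Bernstein's inequality gives the last condition. ∎
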